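# Pesin's identity across the hierarchy of weak chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Pesin identity states that the entropy and the Lyapunov sum of a Pomeau–Manneville map share their leading term, of order $n^\alpha$. We replace it by finite-time estimates that require neither an invariant measure nor a scaling law. For maps that expand away from finitely many marginal points, the two quantities differ by $O(\ln n)$, and this order is attained. Our main result is that they differ by $O(\ln^2 n)$ for every S-unimodal map with a non-flat critical point, uniformly over the logistic family. Finally, for every $\alpha\in(0,1)$ we construct a logistic map for which both quantities grow like $n^{\alpha+o(1)}$ and differ by at least $c\ln^2n/\ln\ln n$. The main estimate is therefore optimal up to a factor $\ln\ln n$.

## 1 Introduction

In a chaotic system, information is produced at the rate at which nearby trajectories separate. This is Pesin's identity. In a *weakly chaotic* system both rates vanish. Gaspard and Wang [2] ordered such systems by the growth $n^{\nu_0}(\ln n)^{\nu_1}$ of the logarithm of the separation. Klages [1] discusses this hierarchy and presents a generalized Pesin identity, obtained with Howard: for a piecewise linear Pomeau–Manneville map, entropy and Lyapunov sum have the same limit after division by $n^\alpha$.

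Infinite ergodic theory gives related results for nonlinear maps. Zweimüller [3] proved a ratio theorem for the complexity of orbits, which Saa and Venegeroles [4] read as a Pesin relation. Aaronson and Park [5] obtained distributional limits for the information, and Korabel and Barkai [6] related Lyapunov sums to Krengel's entropy. These results concern the leading order and rest on a conservative invariant measure.

Maps with a critical point need not have such a measure, nor any asymptotic statistics [7]. For general S-unimodal maps, Keller [8] related the upper Lyapunov exponent to the growth of information on the linear scale $n$. Arima [9] recently proved that the exponent exists almost everywhere. His key step, inspired by [10], is that without periodic attractors typical orbits approach the critical point more slowly than any exponential. Results on the linear scale do not resolve weak chaos. Below that scale, attention has centred on the Feigenbaum point, where the growth is logarithmic [11, 12].

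Here we show that Pesin's identity holds for every S-unimodal map with a non-flat critical point, on every scale above $\ln^2n$. Section 2 defines the two quantities and proves the easy inequality between them. Section 3 treats marginal points and sharpens the identity of [1]. Section 4 contains the main result, Theorem 4, which also improves the recurrence bound of [9] from $e^{-\varepsilon n}$ to $e^{-K\ln^2n}$. Section 5 shows that every exponent $\alpha\in(0,1)$ occurs in the logistic family and that Theorem 4 is nearly optimal.

## 2 Entropy and stretching in finite time

We first define both sides of Pesin's identity for a finite time and Lebesgue-distributed initial conditions. One inequality between them is then a change of variables.

### 2.1 Finite-time chaos quantities

Let $J$ be a compact interval with normalized Lebesgue measure $m$. Let $f:J\to J$ have finitely many monotone smooth branches, separated by *cut points*, and write $x_k=f^k(x)$. Let $\mathcal P_n$ be the partition into open intervals, called *cells*, on which the sequence of the first $n$ branches visited is constant. With $w_n(x)$ the cell containing $x$, put

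$$I_n(x)=-\ln m(w_n(x)),\qquad L_n(x)=\max_{0\le k\le n}\ln|Df^k(x)|,\qquad \Delta_n=I_n-L_n .$$

We call $\Delta_n$ the *defect*. The block entropy and the mean stretching are

$$H_n=\int I_n\,dm=-\sum_{w\in\mathcal P_n}m(w)\ln m(w),\qquad \Lambda_n=\int L_n\,dm .$$

If $|f'|\ge1$, then $L_n$ is the usual Lyapunov sum used in [1]. In general the maximum is needed, because near an attracting cycle that sum tends to $-\infty$ while $H_n$ never decreases. The entropy in [1] is written with the invariant measure. That measure can give infinite mass to a cell, so we use $m$ on both sides.

A bound $\int|\Delta_n|\,dm=o(a_n)$ is Pesin's identity on the scale $a_n$. It implies that $H_n/a_n$ and $\Lambda_n/a_n$ have the same limit points, and that $I_n/a_n$ and $L_n/a_n$ have the same limit laws.

Throughout, $K$ denotes a constant that may change from line to line, and $\asymp$ denotes equality up to such a constant factor.

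### 2.2 Stretching produces information

**Lemma 1.** For every Borel set $X$ and $0\le k\le n$,
$$\int_{f^{-k}X}|Df^k|\,e^{-I_n}\,dm\le m(X).\tag{1}$$
Hence $m\{\Delta_n<-\ln(n+1)-t\}\le e^{-t}$. If $|f'|\ge1$, then $m\{\Delta_n<-t\}\le e^{-t}$ and $H_n\ge\Lambda_n$.

*Proof.* On a cell $w$ we have $e^{-I_n}=m(w)$ and $f^k$ is injective. So $w$ contributes at most $m(w)m(X)$, which gives (1). Taking $X=J$ and summing over $k$ gives $\int e^{-\Delta_n}dm\le n+1$. If $|f'|\geq 1$, the term $k=n$ alone gives $\int e^{-\Delta_n}dm\le1$. Now apply the inequalities of Markov and Jensen. ∎

The remaining task is to bound the defect from above.

## 3 Maps with marginal points

This section treats maps that never contract. We assume no Markov property and no particular form of the marginal points. We then compute the defect of the Pomeau–Manneville map.

### 3.1 A logarithmic bound

**Theorem 2.** Let $J=[0,1]$, and let each branch of $f$ extend to a $C^{1+\eta}$ map of its closed domain, where $0<\eta\le1$. Suppose these extensions satisfy $|f'|\ge1$, with equality at only finitely many points. Then
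$$\int e^{\Delta_n}dm\le Kn^{1+1/\eta}.$$
Consequently $0\le H_n-\Lambda_n\le(1+1/\eta)\ln n+K$, and $\Delta_n=O(\ln n)$ in $L^1$ and almost everywhere.

*Proof.* The argument is a growth lemma of the kind familiar from piecewise expanding maps.

*Step 1: orbits of cut points.* Call a side $c^\pm$ of a cut point *expanding* if $|Df^k(c^\pm)|>2$ for some $k$. We claim that every other side has a finite one-sided orbit $(c_k)$.

Along such an orbit the slopes tend to $1$. So $c_k$ approaches the finite set $Z$ where $|f'|=1$. Suppose the orbit is infinite. For large $k$, the point $c_k$ is then neither in $Z$ nor a cut point. Let $z_k\in Z$ be nearest to it. The branch containing $[z_k,c_k]$ sends $z_k$ to a point of a fixed finite set, whose distance from $z_{k+1}$ tends to zero. For large $k$ this point is therefore $z_{k+1}$. Thus $|c_{k+1}-z_{k+1}|\ge|c_k-z_k|>0$, a contradiction.

We can now fix $N$ and $\varepsilon_0<1$ with two properties:

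- Distinct points among the cut points and these finite orbits are more than $\varepsilon_0$ apart.
- The $\varepsilon_0$-neighbourhood of each expanding side lies in one cell of $\mathcal P_N$, and $|Df^N|\ge2$ there.

*Step 2: short intervals.* For $w\in\mathcal P_j$, let $w_i\in\mathcal P_i$ be the cell containing it. Call $w$ *short over* an open interval $A$ if it meets $A$ and $|f^i(A\cap w_i)|<\varepsilon_0$ for $0\le i\le j$. We claim that
$$\sum_{w\in\mathcal P_j\text{ short over }A}\ \sup_{A\cap w}|Df^j|^{-1}\le2 .\tag{2}$$

We use induction on $j$. The case $j=0$ is trivial, and we may assume $|A|<\varepsilon_0$. If $A$ contains no cut point, apply the induction hypothesis to $f(A)$. Otherwise $A$ contains exactly one, which splits it into two parts.

A part on a non-expanding side is not cut again while its images remain short, so it contributes at most $1$. A part on an expanding side contributes at most $1$ if $j\le N$. If $j>N$, it contributes at most $\frac12\cdot2$, by the hypothesis for $j-N$. This proves (2).

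*Step 3: the last long image.* Put $\varepsilon=\varepsilon_0n^{-1/\eta}$. Let $v\in\mathcal P_k$, with $k\le n$, satisfy $|f^kv|\ge\varepsilon$. Each point of $v$ lies in a subinterval whose $k$-th image has length $\varepsilon$. Its earlier images are no longer, so the distortion of $f^k$ on it is at most $\exp(Kn\varepsilon^\eta)\le K$. Hence $\sup_v|Df^k|^{-1}\le K|v|/\varepsilon$.

Group the cells $w\in\mathcal P_n$ by the last $k$ with $|f^kw_k|\ge\varepsilon$, and by $v=w_k$. If $k<n$, there are boundedly many choices of $w_{k+1}$, and (2) applies to $A=f^{k+1}w_{k+1}$. Therefore
$$\int e^{\Delta_n}dm\le\sum_{w\in\mathcal P_n}\sup_w|Df^n|^{-1}\le K\sum_{k=0}^n\sum_{v\in\mathcal P_k}\frac{|v|}{\varepsilon}\le Kn^{1+1/\eta}.$$
The consequences follow from Lemma 1, the inequalities of Jensen and Markov, and the Borel–Cantelli lemma. ∎

### 3.2 The Pomeau–Manneville map

Theorem 2 applies to $f(x)=x+ax^z \bmod 1$ for all real $a>0$ and $z>1$. For $z>2$ and $\alpha=1/(z-1)$, it shows that $H_n/n^\alpha$ and $\Lambda_n/n^\alpha$ differ by $O(n^{-\alpha}\ln n)$. This is the identity of [1] for the nonlinear map, with a rate. The logarithm cannot be removed.

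**Proposition 3.** If $a\ge1$ is an integer and $z>2$, then $H_n-\Lambda_n=(\alpha+o(1))\ln n$.

*Proof.* Let $(0,q_k)$ be the first cell of $\mathcal P_k$, so that $q_k\asymp(k+1)^{-\alpha}$. We use two results of Thaler.

- If the itinerary of $w\in\mathcal P_j$ does not end with the first branch, then $f^j:w\to(0,1)$ has uniformly bounded distortion [13].
- The time of the last visit to $[q_1,1]$ up to time $n$, divided by $n$, converges in law under $m$ to a $\mathrm{Beta}(\alpha,1-\alpha)$ variable [14].

Every itinerary of length $n$ consists of a word as in the first result, of length $j\ge0$, followed by $n-j$ uses of the first branch. Thus $m(w_n)\ge m(w_j)q_{n-j}/K$ and $|Df^n|\ge1/(Km(w_j))$. This gives $\Delta_n\le\alpha\ln n+K$.

Apply the second result at time $n+\lceil\delta n\rceil$. It shows that $x_n\in X=[0,q_{\lceil\delta n\rceil}]$ with a probability whose lower limit tends to $1$ as $\delta\to0$. By (1),
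$$m\{x_n\in X,\ \Delta_n<-\ln m(X)-t\}\le e^{-t}.$$
So $\Delta_n/\ln n\to\alpha$ in probability. The upper bound just proved and the lower tail in Lemma 1 give convergence of the mean. ∎

## 4 Maps with a critical point

Near a critical point, an orbit can gain information by folding at tiny scales without being stretched. We show that typical orbits cannot reach such scales quickly, unless they are captured by a sink that produces almost no further information.

### 4.1 The main theorem

We call $f$ *S-unimodal* if it satisfies the following conditions.

- The interval $J$ contains $[-1,1]$. The map $f$ is $C^1$, has a minimum at its only cut point $0$, and sends both endpoints of $J$ to the right endpoint.
- Away from $0$, the map $f$ is $C^3$ and has Schwarzian derivative $Sf\le0$.
- There are $\ell>1$, $b>0$ and $C_0\geq |J|$ such that for $x\ne0$
$$C_0^{-1}\le\frac{|f'(x)|}{b|x|^{\ell-1}}\le C_0,\qquad\left|\frac{f''(x)}{f'(x)}\right|\le\frac{C_0}{|x|}.\tag{3}$$

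Up to an affine change of coordinates, this includes the S-unimodal maps with non-flat critical point of [9]. The logistic map $y\mapsto\mu y(1-y)$ becomes
$$f_b(x)=1-b+bx^2,\qquad J=[-1,1],\qquad b=\mu/2\in(0,2],$$
with $\ell=C_0=2$. In this section all constants depend only on $\ell$ and $C_0$. Note that $|f'|\le K$.

**Theorem 4.** For every S-unimodal map, every $n\ge2$ and every $t\ge0$,
$$m\{|\Delta_n|>K\ln n\,(\ln n+t)\}\le Ke^{-t}.\tag{4}$$
Consequently
$$|H_n-\Lambda_n|\le\int|\Delta_n|\,dm\le K\ln^2n,$$
and for almost every $x$ we have $|\Delta_n(x)|\le K\ln^2n$ for all large $n$. If $f$ has no attracting cycle, then almost every $x$ also satisfies $\min_{k\le n}|x_k|\ge e^{-K\ln^2n}$ for all large $n$.

In particular, one constant $K$ serves for all logistic maps and all times.

### 4.2 Rare visits or a central return

Write $B_r=(-r,r)$. Let $h$ be a diffeomorphism of an interval onto $B_r$ with $Sh\le0$. Then $\theta(y)=|h'(h^{-1}y)|^{1/2}$ is concave; this is the basis of the Koebe principle [15]. Since $\theta$ is also positive,
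$$\theta(y')\le4\theta(y)\qquad\text{if }-r/2\le y\le y'\text{ or }y'\le y\le r/2.\tag{5}$$

The next lemma sorts pullbacks by their last passage through the critical point, a standard device (see [16]).

**Lemma 5.** There is $K_1$ such that, for $0<r\le1$, $Q\ge2$ and $n\ge1$, at least one of the following holds.

(i) $m\{\min_{k\le n}|x_k|<r/Q\}\le16(n+1)/Q$.

(ii) There is $s\in\{1,\dots,n\}$ such that $g=f^s$ satisfies $|g(0)|<r$ and, for all $|\xi|\le r/(K_1Q)$,
$$f^i(\xi)\ne0\quad(0<i<s),\qquad|g'(\xi)|\le K_1Q\,(Q|\xi|/r)^{\ell-1}.$$

*Proof.* Let $x$ first enter $B_{r/Q}$ at time $k\le n$. Put $T_k=B_r$, and for $i<k$ let $T_i$ be the component of $f^{-1}T_{i+1}$ containing $x_i$.

Suppose first that, for every such $x$, no $T_i$ with $i<k$ contains $0$. Then $f^k:T_0\to B_r$ is a diffeomorphism. By (5), its slope over $B_{r/2}$ is at least $1/16$ of its maximal slope. So the preimage of $B_{r/Q}$ fills at most a fraction $16/Q$ of $T_0$. For each $k$, distinct intervals $T_0$ are disjoint. Summing over $k$ gives (i).

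Otherwise, take an $x$ for which some $T_i$ with $i<k$ contains $0$, and take the largest such $i$. Put $s=k-i$ and $\xi_0=x_i$. Since $k$ is the first entry time, $|\xi_0|\ge r/Q$. The map $h=f^{s-1}:T_{i+1}\to B_r$ is a diffeomorphism whose domain contains $[f(0),f(\xi_0)]$. Moreover $h(f(\xi_0))=x_k\in B_{r/2}$.

If $K_1$ is large and $|\xi|\le r/(K_1Q)$, then by (3) the point $f(\xi)$ lies in the left half of $[f(0),f(\xi_0)]$. This gives $f^j(\xi)\neq0$ for $0<j<s$, and $f(\xi_0)-f(\xi)\ge b|\xi_0|^\ell/K$. By (5), $|h'|\ge|h'(f(\xi))|/16$ on $[f(\xi),f(\xi_0)]$. The image of this interval has length at most $2r$. Hence
$$|g'(\xi)|\le\frac{32r\,|f'(\xi)|}{f(\xi_0)-f(\xi)}\le\frac{Kr|\xi|^{\ell-1}}{|\xi_0|^\ell}\le KQ\,(Q|\xi|/r)^{\ell-1}.$$
Enlarging $K_1$ gives (ii). ∎

### 4.3 Counting the scales

Alternative (ii) may occur at many scales. The key point is that, in the absence of a sink, return times from separated scales have distinct subset sums. The classical pigeonhole bound for such sets then allows only $O(\ln n)$ scales.

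**Proposition 6.** There is $Q_0$ such that, for $Q\ge Q_0$ and $n\ge2$, some $\rho\in[Q^{-K\ln n},1/2]$ has one of the following properties.

(A) $m\{\min_{k\le n}|x_k|<\rho\}\le16(n+1)/Q$.

(B) $f$ has an attracting cycle, and $B_{2\rho}$ meets at most $2n+2$ cells of $\mathcal P_n$.

*Proof.* Put $\gamma=1+2/(\ell-1)$ and $M=\lceil2\log_2n\rceil+4$. For $j\ge0$ let
$$r_j=(4Q^\gamma)^{-j},\qquad\rho_j=r_j/Q^\gamma=4r_{j+1}.$$
Apply Lemma 5 with $r=r_j$ for each $0\le j<M$. If (i) holds for some $j$, then (A) holds with $\rho=\rho_j$.

Otherwise we obtain maps $g_j=f^{s_j}$ with $1\le s_j\le n$. For large $Q_0$, the bound in (ii) applies on the closure of $B_{2\rho_j}$ and gives $|g_j'|\le K_12^{\ell-1}/Q\le\frac12$ there.

*A sink.* Suppose $|g_j(0)|<\rho_j$ for some $j$, and drop the index. Then $g$ contracts $B_{2\rho}$ into itself, so $f$ has an attracting cycle. By (ii), orbits starting in $B_{2\rho}$ can hit $0$ only at multiples of $s$. Also $0$ is the only turning point of $g$ there. After a reflection we may assume it is a minimum.

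If $g(0)\ge0$, no other point of $B_{2\rho}$ ever hits $0$. Let $g(0)<0$. Any $\xi<0$ with $g(\xi)\ge0$ satisfies $|g(0)|\le|\xi|/2$. It therefore lies below the minimum of $g$ and has no preimage. By induction on $i\geq1$, at most one positive and one negative point first hit $0$ after $i$ steps of $g$. So at most $2n+1$ points of $B_{2\rho}$ hit $0$ before time $n$, and (B) holds.

*No sink.* It remains to exclude that $\rho_j\le|g_j(0)|<r_j$ for all $j<M$. In that case the bound $|g_j'|\le\frac12$ gives
$$g_j(B_{2r_{j+1}})\subset A_j:=\{\xi:\ 2r_{j+1}<|\xi|<2r_j\}.$$
The sets $A_j$ are disjoint, and $A_{j'}\subset B_{2r_{j+1}}$ for $j'>j$.

For $E\subset\{0,\dots,M-1\}$ let $\sigma(E)=\sum_{j\in E}s_j$. Applying the maps $g_j$, $j\in E$, to $0$ in order of decreasing index shows that
$$f^{\sigma(E)}(0)\in A_{\min E}\qquad(E\ne\emptyset).$$
Suppose two different sets had the same sum. Removing their common elements leaves two disjoint nonempty sets with the same sum. Their minima differ, so one point would lie in two different sets $A_j$.

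All $2^M$ sums are therefore distinct integers in $[0,Mn]$. But $2^{M/2}\ge4n$ and $2^{M/2}\ge M$, so $2^M>Mn+1$. This is a contradiction. ∎

### 4.4 Proof of the main theorem

Take $\rho$ from Proposition 6. Let $G=\{\min_{k\le n}|x_k|\ge\rho\}$ in case (A), and $G=J$ in case (B). Then $m(J\setminus G)\le16(n+1)/Q$. Since $0\le L_n\le Kn$, the set $G$ is the union of at most $Kn$ sets
$$G_l=\{x\in G:\ l-1\le L_n(x)<l\}.$$

We use a standard distortion argument (compare [17]). Fix $x\in G_l$. Let $\tau\le n$ be its first entry time into $B_\rho$, with $\tau=n$ if there is none. Let $W\subset J$ be the neighbourhood of $x$ of radius $\rho e^{-l}/(8C_0n)$. We claim that for $y\in W$ and $k\le\tau$,
$$|Df^k(y)|\le2|Df^k(x)|,\qquad|y_k-x_k|\le\frac{\rho}{4C_0n}.\tag{6}$$
The first bound on $W$ implies the second, since $|Df^k(x)|\le e^l$. Suppose both hold for all $i<k$. As $|x_i|\ge\rho$, (3) gives $\bigl|\ln|f'(y_i)/f'(x_i)|\bigr|\le1/(2n)$. Summing over $i<k$ gives the first bound at time $k$, which proves (6).

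By (6), no point of $W$ hits $0$ before time $\tau$. If $\tau=n$, then $W$ lies in one cell. If $\tau<n$, we are in case (B), and $f^\tau$ maps $W$ injectively into $B_{2\rho}$. In either case $W$ meets at most $2n+2$ cells of $\mathcal P_n$.

We can cover $G_l$ by $Kne^l/\rho$ such neighbourhoods, so it meets at most $Kn^2e^l/\rho$ cells. Each cell contributes at most $e^{1-l}$ to $\int_{G_l}e^{\Delta_n}dm$. Summing over $l$ gives
$$\int_Ge^{\Delta_n}dm\le Kn^3/\rho .$$

Now choose $Q=Q_0ne^t$. Then $\ln(1/\rho)\le K\ln n\,(\ln n+t)$, and
$$m\{\Delta_n>\ln(Kn^3/\rho)+t\}\le e^{-t}+16(n+1)/Q\le Ke^{-t}.$$
Together with Lemma 1, this proves (4). Integration over $t$ gives the $L^1$ bound. The choice $t=2\ln n$ and the Borel–Cantelli lemma give the almost-everywhere bound. If there is no attracting cycle, then (A) always holds, and the same choice gives the recurrence bound. ∎

## 5 Weak chaos in the logistic family

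We now construct logistic maps whose orbits pass through an infinite sequence of ever slower chaotic transients. They show that Theorem 4 has content on every power-law scale, and that its error term is nearly optimal.

**Theorem 7.** For each $\alpha\in(0,1)$ there are a logistic map and $c>0$ with the following properties.

(a) $H_n$ and $\Lambda_n$ are $n^{\alpha+o(1)}$. So are $I_n(x)$ and $L_n(x)$, for almost every $x$.

(b) For large $n$, $H_n-\Lambda_n\ge c\ln^2n/\ln\ln n$. The same lower bound eventually holds for $\Delta_n(x)$, for almost every $x$.

(c) The map has no conservative absolutely continuous invariant measure, finite or infinite.

### 5.1 A single chaotic transient

We use the renormalizations closest to the Chebyshev map $f_2(x)=2x^2-1$. Their geometry was studied for another purpose by Avila and Lyubich [18]. We prove the estimates that we need.

Consider maps $g(x)=\varphi(x^2)$ of $[-1,1]$ with $\varphi$ smooth, $\varphi'>0$, $g(1)=1$ and $Sg\le0$. Put $\mathcal N(g)=\sup|\varphi''/\varphi'|$. Say that $g$ has *type* $p\ge3$ if there is an interval $U=[-u,u]$ with
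$$g(U)\subset(-1,0),\quad g^i(U)\subset(0,1)\ \ (2\le i<p),\quad g^p(U)\subset U,\quad g^p(\pm u)=-u.$$
The renormalization $Rg(x)=-g^p(-ux)/u$ is then a map of the same form.

**Lemma 8.** There are $\delta,p_0,K$ such that the following holds whenever $\mathcal N(g)\le\delta$, $g$ has type $p\ge p_0$, and $Rg$ has a type at least $p_0$.

(a) $\mathcal N(Rg)\le Ku\le\delta$, and $|Dg^i|\le K$ on $U$ for $0\le i\le p$. Moreover $p^{-1}\ln(1/u)\to\ln4$ as $p\to\infty$ and $\mathcal N(g)\to0$.

(b) The first entry time $N$ into $U$ satisfies $\int N\,dm\le Kp/u$, and the law of $g^N(x)/u$ has density at most $K$. Moreover $|Dg^N|\ge1/K$ almost everywhere, and $m\{\ln|Dg^N|\le t\}\le K(t+1)u$ for $t\ge0$.

*Proof.* (a) Write $c_i=g^i(0)$. For small $\delta$, the map $g$ is convex and $0<c_2\le c_1+3c_1^2$. Hence $c_1<-1/3$, and $1-g(x)\ge\frac43(1-x)$ on $[0,1]$. The itinerary of $U$ then forces $g(U)$ to lie within $(3/4)^{p-2}$ of $-1$. So for small $\delta$ and large $p_0$, the number $u$ is small and $g$ is $C^2$-close to $f_2$. The interval $g^{p-1}(U)$ is close to $1/\sqrt2$, and all $g^i(U)$ with $0<i<p$ lie outside $B:=B_{0.6}$.

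Let $\psi$ be the inverse of the right branch of $g$. It is a uniform contraction of $[-0.7,1]$, so its iterates have uniformly bounded nonlinearity $(\psi^i)''/(\psi^i)'$ there. On $g(U)$, the map $h=g^{p-1}$ has inverse $-\psi^{p-1}$. With $\lambda=|h'(c_1)|$, we therefore have $|h'|\asymp\lambda$ and $|h''/h'|\le K\lambda$ on $h^{-1}(B)$. Also $p^{-1}\ln\lambda\to\ln4$ in the stated limit, since $f_2'(1)=4$.

Since $Rg(0)<0$, the length of $g^p(U)$ lies between $u$ and $2u$. As $|g(U)|\asymp u^2$, we get $u\asymp1/\lambda$. Hence
$$\mathcal N(Rg)\le u^2(K\lambda+\delta)\le Ku,\qquad |Dg^i|\le Ku\lambda\le K\ \text{ on }U\quad(1\le i\le p).$$
The second bound uses $|g'|>1$ outside $B$. Increasing $p_0$ gives $Ku\le\delta$.

(b) Let $-v\approx-1/2$ be the negative fixed point, and put $V=(-v,v)$. The intervals $\psi^i(V)$, $i\ge1$, tile $(v,1)$. So the first entry map $E$ to $V$ has all its branches onto $V$, and its mean duration is bounded.

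The first return map to $V$ has return times at most $p$. All its branches are onto $V$, except for the central branch $g^p$ on
$$V'=(-v',v')=g^{-1}(h^{-1}V),\qquad v'\asymp\sqrt u .$$
This branch maps each half of $V'\setminus U$ onto $(-v,-u)$. Its slope at $u$ has modulus $(Rg)'(1)\ge3$, because $Rg$ is also close to $f_2$. Its slope at $v'$ has modulus $\asymp u^{-1/2}$. By the concavity stated before (5), $|Dg^p|\ge3$ on $V'\setminus U$.

Define $F:V\setminus U\to V$ by following the returns to $V$ up to and including the first one that starts outside $V'$. All branches of $F$ are onto $V$. The set of points making more than $i$ central returns has measure at most $K3^{-i}$. So the mean duration of $F$ is at most $Kp$.

We claim that every branch $g^k$ of $F^i\circ E$ extends to a diffeomorphism onto $B$. If not, the pullback of $B$ along an orbit $x_0,\dots,x_k$ of this branch contains $0$ at some time $k-s$, with $s\ge1$. Then $c_s\in B$, so $p$ divides $s$. The pullback at time $k-p$ contains $c_{s-p}\in U$, and hence equals $g^{-1}(h^{-1}B)$. Since $x_k\in V$, it follows that $x_{k-p}\in V'$. The last return was thus central, contrary to the definitions of $E$ and $F$.

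By the Koebe principle, all branches of all maps $F^i\circ E$ therefore have uniformly bounded distortion. Conditioned on any such branch, the image point has density $\asymp1$ on $V$. It lies in $U$ with conditional probability $\asymp u$.

Let $\nu$ be the first $i$ with $F^i(E(x))\in U$. This is the first entry into $U$, because central returns from $V'\setminus U$ miss $U$. We obtain
$$m\{\nu\le i\}\le K(i+1)u,\qquad\int\nu\,dm\le K/u .$$
Each step of $F$ has conditional mean duration at most $Kp$, so $\int N\,dm\le Kp/u$. Bounded distortion also gives the density bound.

Finally, each branch of $F$ is defined within one half of $V$. By bounded distortion, the branch domains of $F^i\circ E$ have length at most $2\omega^i$, for a constant $\omega<1$. Hence $|Dg^N|\ge\omega^{-\nu}/K$, which gives the last two assertions. ∎

### 5.2 Infinitely many transients

*Proof of Theorem 7.* Put $\beta=\alpha/(1-\alpha)$ and
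$$p_j=p_0+\lceil\beta j\ln j/\ln4\rceil,\qquad P_j=p_1\cdots p_j,\qquad P_0=1 .$$
Every sequence of real renormalization types is realized in the logistic family [15, Sections II.4 and II.5]. Choose $f$ such that $g_j=R^{j-1}f$ has type $p_j$ for all $j\ge1$, with interval $[-u_j,u_j]$. Since $\mathcal N(f)=0$, Lemma 8 applies inductively to every $g_j$. It gives
$$\ln(1/u_j)\sim\beta j\ln j,\qquad\text{while}\qquad\ln P_j\sim j\ln j.\tag{7}$$
The map $g_{j+1}$ is a linear rescaling of $f^{P_j}$ on $U^{(j)}=[-u_1\cdots u_j,\,u_1\cdots u_j]$.

Put $y_1=x$. Let $N_j$ be the first entry time of $y_j$ into $[-u_j,u_j]$ under $g_j$, and put $y_{j+1}=-g_j^{N_j}(y_j)/u_j$. The orbit of $x$ lies in $U^{(j)}$ at time $t_j=\sum_{i\le j}P_{i-1}N_i$.

By Lemma 8, $y_j$ has density at most $K^j$. Hence $\int N_j\,dm\le u_j^{-1-o(1)}$. For each $\varepsilon>0$, the event that $N_j>u_j^{-1-\varepsilon}$ or $\ln|Dg_j^{N_j}(y_j)|<u_j^{-1+\varepsilon}$ has measure at most $K^jp_ju_j^\varepsilon$. This is summable in $j$. So almost everywhere
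$$N_j\le u_j^{-1-o(1)},\qquad\ln|Dg_j^{N_j}(y_j)|\ge u_j^{-1+o(1)}.\tag{8}$$

*Growth.* Let $j_n$ be the largest $j$ with $P_{j-1}\le n$, so that $j_n\ln j_n\sim\ln n$. An initial orbit segment of length at most $n$ splits into steps of the maps $g_j$ with $j\le j_n$. There are at most $\min(N_j,n/P_{j-1})+p_j$ steps of $g_j$, where the term $p_j$ accounts for an incomplete final period. Since $|g_j'|\le K$,
$$L_n\le K\sum_{j\le j_n}\Bigl(N_j^{1-\alpha}(n/P_{j-1})^\alpha+p_j\Bigr).$$
Now $(1-\alpha)\beta=\alpha$. So (7) and (8) give $L_n\le n^{\alpha+o(1)}$ almost everywhere. The bound on $\int N_j\,dm$ and Jensen's inequality give the same bound for $\Lambda_n$.

Conversely, (7), (8) and the bounds $|Dg_i^{N_i}|\ge1/K$ give, almost everywhere,
$$t_j\le e^{(1+\beta+o(1))j\ln j},\qquad L_{t_j}\ge e^{(\beta-o(1))j\ln j}.\tag{9}$$
Take the largest $j$ with $(1+\beta+\varepsilon)j\ln j\le\ln n$, and then let $\varepsilon\to0$. Since $\beta/(1+\beta)=\alpha$, we get $L_n\ge n^{\alpha-o(1)}$ almost everywhere. Fatou's lemma gives the same for $\Lambda_n$. Theorem 4 transfers both estimates to $I_n$ and $H_n$. This proves (a).

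*Dissipativity.* The set $X_j=\bigcup_{k<P_j}f^k(U^{(j)})$ is forward invariant. Write $k=\sum_{i\le j}k_iP_{i-1}$ with $0\le k_i<p_i$, and apply Lemma 8(a) at the levels $i=j,\dots,1$ in turn. This gives $|Df^k|\le K^j$ on $U^{(j)}$. Hence, for some $c'>0$ and all large $j$,
$$m(X_j)\le P_jK^ju_1\cdots u_j\le e^{-c'j^2\ln j}.$$
Almost every orbit enters each $X_j$ and never leaves it. As $m(X_j)\to0$, this proves (c).

*The defect.* Let $j$ be the largest integer with $(2+\beta)j\ln j\le\frac12\ln n$. Then $j\asymp\ln n/\ln\ln n$. So $m(X_j)\le e^{-2d_n}$, where $d_n=c\ln^2n/\ln\ln n$ for some $c>0$. By (1) and Markov's inequality,
$$m\{\exists k\le n:\ x_k\in X_j,\ \ln|Df^k(x)|>I_n(x)-d_n\}\le(n+1)e^{-d_n},$$
which is summable in $n$.

By (9), almost every $x$ has $t_j\le\sqrt n$ for large $n$. Thus $\ln|Df^k(x)|\le I_n(x)-d_n$ for $\sqrt n\le k\le n$, once $n$ is large. The same inequality holds for $k<\sqrt n$, because by (a) its left side is at most $n^{\alpha/2+o(1)}$, while $I_n(x)=n^{\alpha+o(1)}$. So $\Delta_n(x)\ge d_n$ for all large $n$.

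Finally, Lemma 1 gives
$$H_n-\Lambda_n\ge d_n\,m\{\Delta_n\ge d_n\}-\ln(n+1)-1 .$$
After decreasing $c$, this proves (b). ∎

## 6 Summary

We compared information and stretching at finite times, without using an invariant measure. For maps with marginal points the defect is at most logarithmic, and for the Pomeau–Manneville map with full branches its mean is $(\alpha+o(1))\ln n$. For S-unimodal maps it is $O(\ln^2n)$, uniformly over the logistic family. In both classes, Pesin's identity therefore holds on every scale $n^{\nu_0}(\ln n)^{\nu_1}$ with $\nu_0>0$. Every exponent $\alpha\in(0,1)$ occurs for a logistic map to which the limit theorems for conservative infinite measures do not apply.

The optimal universal error for the logistic family lies between $\ln^2n/\ln\ln n$ and $\ln^2n$, and we have not closed this gap. Our estimates also leave open the logarithmic scale of the Feigenbaum point and the case of several critical points.
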